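\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{{\mathcal A}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Tt}{{\mathbb T}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dw}{\partial_\omega}

\begin{document}

\title[Graded Lindstedt series]{Graded Lindstedt series, order doubling and KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Proofs of the analytic KAM theorem usually control a sequence of approximate solutions, or else the cancellations in a perturbation series. We estimate the exact formal solution directly, after grading it so that the term of order $n$ is a trigonometric polynomial of degree at most $n$. The terms of orders $N$ to $2N-1$ satisfy a triangular linear system, and a single estimate for this system implies convergence. This gives one short, self-contained proof of (a) the linearization of vector fields on tori and (b) the persistence of Lagrangian invariant tori, with analytic dependence on the perturbation, for all Brjuno frequencies.
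\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to prove, by one elementary argument, the two KAM theorems that Khanin, Lopes Dias and Marklof \cite[Theorems 1.1 and 1.2]{KLM} obtained from multidimensional continued fractions and renormalization. The argument makes no changes of coordinates and uses no implicit function or fixed point theorem. It consists of two exact identities for a formal power series, one linear estimate, and an induction on the order.

Let $\Tt^d=\Rr^d/2\pi\Zz^d$, $d\geq2$, and let $|\cdot|$ denote the sum of the absolute values of the entries of a vector or matrix. For $\omega\in\Rr^d$ with rationally independent components, put
\[
\Omega(N)=\max\Big\{1,\ \max_{k\in\Zz^d,\ 0<|k|\leq N}|k\cdot\omega|^{-1}\Big\}.
\]
We call $\omega$ a {\em Brjuno vector} if
\begin{equation}\label{brjuno}
\sum_{j\geq0}2^{-j}\log\Omega(2^j)<\infty .
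\end{equation}
This includes all the Diophantine vectors of \cite{KLM}, for which $\Omega$ grows at most polynomially.

For $\rho,r>0$, let $\A_{\rho,r}$ be the complex Banach space of scalar, vector or matrix valued functions
\[
F(x,y)=\sum_{k\in\Zz^d,\ \nu\in\Zz_{\geq0}^d}F_{k,\nu}\,\e^{\ii k\cdot x}y^\nu,
\qquad
|F|_{\rho,r}=\sum_{k,\nu}|F_{k,\nu}|\,\e^{\rho|k|}r^{|\nu|}<\infty .
\]
We set $|F|'_{\rho,r}=|F|_{\rho,r}+|DF|_{\rho,r}$, and drop the index $r$ for functions of $x$ alone. A function is {\em real} if it is real for real arguments.

\begin{theorem}\label{thm vf}
Let $\omega$ be a Brjuno vector and $0<\rho'<\rho$. There is $c>0$ with the following property. For every real vector field $X$ on $\Tt^d$ with $|X-\omega|_\rho<c$ and every $s\in(-\frac12,\frac12)$, there are $p^s\in\Rr^d$ and an analytic diffeomorphism $h_s$ of $\Tt^d$, isotopic to the identity, such that
\begin{equation}\label{conj}
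(X+p^s)\circ h_s=(1+s)\,Dh_s\,\omega .
\end{equation}
Thus $h_s$ conjugates the linear flow $x\mapsto x+t(1+s)\omega$ to the flow of $X+p^s$. The map $(X,s)\mapsto(p^s,h_s-\id)\in\Cc^d\times\A_{\rho'}$ is analytic.
\end{theorem}

The dependence of the conjugacy on $s$ is left implicit in \cite{KLM}.\footnote{It cannot be removed. If one $h$ satisfies \eqref{conj} for two values of $s$, then $Dh\,\omega$ is constant, so $h$ is a translation and $X$ is constant.} For the second theorem, let $Q$ be a real symmetric $d\times d$ matrix and
\[
H^0(x,y)=\omega\cdot y+\tfrac12\,y\cdot Qy,
\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
We write $\phi_H^t$ for the flow of the Hamiltonian vector field $J\nabla H$.

\begin{theorem}\label{thm ham}
Let $\omega$ be a Brjuno vector, $\det Q\neq0$, $r>0$ and $0<\rho'<\rho$. There is $c>0$ such that every real Hamiltonian $H$ with $|H-H^0|_{\rho,r}<c$ admits an analytic Lagrangian embedding $K\colon\Tt^d\to\Tt^d\times\{y\in\Rr^d:|y|<r\}$ satisfying
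\[
\phi_H^t(K(x))=K(x+t\omega),\qquad x\in\Tt^d,\ t\in\Rr .
\]
The map $H\mapsto K-(\id,0)\in\A_{\rho'}$ is analytic.
\end{theorem}

Up to a rescaling of the angles by $2\pi$, the norms are those of \cite{KLM}. Since $\rho$ and $r$ may be arbitrarily small, Cauchy's estimates show that the theorems also cover perturbations that are uniformly small on any given complex neighbourhood of the unperturbed torus.

\begin{proof}[Outline of the proof of Theorems \ref{thm vf} and \ref{thm ham}]
Both theorems concern a system
\begin{equation}\label{system}
\dot x=\omega+Qy+f(x,y),\qquad \dot y=g(x,y)
\end{equation}
with $Q$ invertible. In the first, $g=0$ and $y$ is a parameter; in the second, the system is Hamiltonian. With $\dw=\omega\cdot\nabla_x$, the map $x\mapsto(x+u(x),v(x))$ takes the orbits $x+t\omega$ to solutions of \eqref{system} precisely when
\begin{equation}\label{invariance}
\dw u=Qv+f(x+u,v),\qquad \dw v=g(x+u,v).
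\end{equation}
We solve these equations in three steps.
\begin{enumerate}
\item Multiply the $k$th Fourier mode of $(f,g)$ by $z^{m+|k|}$, where $m$ is a large integer, and solve \eqref{invariance} in formal powers of $z$. The term of order $n$ contains only modes with $|k|\leq n$.
\item Modulo $z^{2N}$, the terms of order at least $N$ satisfy a linear equation. It is triangular in a frame built from the formal solution. Hence, at any radius $|z|$ where the lower orders are small, the orders $N,\dots,2N-1$ are bounded by a multiple of $\Omega(2N)^2$.
\item Multiply the radius by $(2N\Omega(2N))^{-2/N}$. This reduces the bound to a multiple of $1/N$, and step (2) applies again with $2N$ in place of $N$.
\end{enumerate}
By \eqref{brjuno}, the product of these factors over $N=m,2m,4m,\dots$ is close to one for large $m$. The series therefore converges at $z=1$. Its terms are polynomials in the perturbation, which gives the analytic dependence.
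\end{proof}

The two theorems go back to Kolmogorov \cite{Kolmogorov}, Arnold \cite{Arnold} and Moser \cite{Moser}, and the sufficiency of \eqref{brjuno} is also known; for vector fields see \cite{Poschel,CLGMM}. The shortest earlier proofs we know are P\"oschel's \cite{Poschel} for vector fields, which follows R\"ussmann, and F\'ejoz's \cite{Fejoz} for Hamiltonians. Each treats one of the two problems by composing infinitely many transformations. Besides solving a linear equation, P\"oschel estimates Lie series and a new perturbation, and inverts a frequency map, at every step. F\'ejoz estimates flows and a quadratic remainder, and proves a fixed point theorem in a scale of Banach spaces. Alazard and Shao \cite{AS} replace the iteration by an ordinary fixed point argument in Sobolev spaces, at the price of using paradifferential calculus. The direct proofs of convergence of the Lindstedt series, initiated by Eliasson \cite{Eliasson}, expand the coefficients in trees and exhibit cancellations among them. None of these steps is needed below.

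The ingredients of our proof have the following sources. Assigning to a Fourier mode an order that grows with $|k|$ is an idea of Poincar\'e \cite{Poincare}, used for Kolmogorov's theorem by Giorgilli and Locatelli \cite{GL}. The formal solvability in Lemma \ref{lem formal} is also essentially Poincar\'e's. Doubling the order while shrinking the radius is the scheme of Brjuno's work on normal forms \cite{Brjuno}, and is a form of Newton's method. The triangular system of Lemma \ref{lem triangular} is the `automatic reducibility' of \cite{LGJV}, which has a precursor in \cite{SZ}.

The closest earlier work is that of Bustamante and de la Llave \cite{BL}, which builds on \cite{CCL}. They run a Newton method on Lindstedt series that doubles the number of exact coefficients at each step. They treat weakly dissipative maps with a trigonometric polynomial nonlinearity, for which the radii shrink to zero and the outcome is a Gevrey bound. The simplification offered here is to combine doubling with the grading, and to use it as an a priori estimate on the exact formal solution. The grading lets one radius control both the size of the perturbation and the width of the strip. Exactness removes the errors of invariance, of reducibility and of the Lagrangian property, all of which a Newton scheme for approximate tori has to estimate. We make no attempt to optimize constants.

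Section \ref{sec formal} constructs the formal solution and Section \ref{sec conv} proves that it converges. The two theorems are read off in Section \ref{sec appl}.

\section{Graded Lindstedt series}\label{sec formal}

\subsection{Definitions}

In this section and the next we fix a Brjuno vector $\omega$, a real invertible matrix $Q$ and $\rho,r>0$. We consider perturbations $F=(f,g)$, possibly complex, with $|F|'_{\rho,r}<\infty$, in one of the following two cases:
\begin{itemize}
\item[(V)] $g=0$;
\item[(H)] $Q$ is symmetric and $F=J\nabla G$ for a scalar function $G\in\A_{\rho,r}$.
\end{itemize}

Let $\GG$ be the algebra of formal series
\[
a=\sum_{n\geq0}a_n(x)z^n,\qquad a_n(x)=\sum_{|k|\leq n}a_{n,k}\,\e^{\ii k\cdot x}.
\]
By a {\em series} we mean an element of $\GG$, or a vector or matrix with entries in $\GG$. We split $a=a_{<N}+a_{\geq N}$ according to the order $n$, and write $a=O(z^N)$ if $a_{<N}=0$. The derivatives $D$ and $\dw$ with respect to $x$, and the average $\Ee$ over $\Tt^d$, act term by term. Since $k\cdot\omega\neq0$ for $k\neq0$, the operator $\dw$ is invertible on series of zero average.

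For $\sigma\geq0$ and $N\in\Nn\cup\{\infty\}$ put
\[
\|a\|_{\sigma,N}=\sum_{n<N}\sum_{|k|\leq n}|a_{n,k}|\,\e^{\sigma n},
\qquad
\|a\|'_{\sigma,N}=\|a\|_{\sigma,N}+\|Da\|_{\sigma,N}.
\]
Then $\|ab\|_{\sigma,N}\leq\|a\|_{\sigma,N}\|b\|_{\sigma,N}$. For $N<\infty$ the sums are finite, and
\begin{equation}\label{divisors}
\|a\|_{\sigma,N}\leq\Omega(N)\,\|\dw a\|_{\sigma,N}+\|\Ee a\|_{\sigma,N}.
\end{equation}
If $b=O(z^N)$ and $0\leq\lambda\leq\sigma$, we also have
\begin{align}
\|ab\|_{\sigma,2N}&\leq\|a\|_{\sigma,N}\,\|b\|_{\sigma,2N},\label{lowhigh}\\
\|b\|'_{\sigma-\lambda,2N}&\leq2N\e^{-\lambda N}\,\|b\|_{\sigma,2N}.\label{shrink}
\end{align}
The first inequality holds because $a_{\geq N}b=O(z^{2N})$. The second holds because only terms with $N\leq n<2N$ occur, and for these $1+|k|\leq2N$.

\subsection{Graded substitution}

Let $m\geq1$ be an integer, to be chosen in Section \ref{sub conv}. Given a series $w=(u,v)=O(z)$ with $u,v\in\GG^d$, and any Taylor--Fourier series $P(x,y)$, define
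\begin{equation}\label{subst}
P[w]=\sum_{k,\nu}P_{k,\nu}\,z^{m+|k|}\,\e^{\ii k\cdot x}\,\e^{\ii k\cdot u}\,v^\nu .
\end{equation}
The term with indices $(k,\nu)$ is a series, and it is $O(z^{m+|k|+|\nu|})$. Hence $P[w]$ is a series, and $P[w]=O(z^m)$. Its coefficient of order $n$ is a polynomial in finitely many $P_{k,\nu}$ and in the coefficients of $w_{<n}$. We also put
\[
M=I+Du,\qquad V=\begin{pmatrix}M\\ Dv\end{pmatrix}.
\]
Since $M=I+O(z)$, it is invertible as a series.

\begin{lemma}\label{lem subst}
For $\xi=O(z^N)$ with $N\in\Nn$,
\begin{align}
D(P[w])&=(DP)[w]\,V,\label{chain}\\
P[w]&=P[w-\xi]+(DP)[w]\,\xi+O(z^{2N}).\label{taylor}
\end{align}
If $0\leq\sigma<\rho$, $N\in\Nn\cup\{\infty\}$ and $\|w\|_{\sigma,N}\leq\min\{\rho-\sigma,r\}$, then
\begin{equation}\label{majorant}
\|P[w]\|_{\sigma,N}\leq\e^{m\rho}\,|P|_{\rho,r}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $P=\e^{\ii k\cdot x}y^\nu$. Then $P[w]$ and $(DP)[w]$ are the ordinary substitutions of $(x+u,v)$ into $P$ and $DP$, multiplied by the same factor $z^{m+|k|}$. So \eqref{chain} is the chain rule and \eqref{taylor} is Taylor's formula. Submultiplicativity gives
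\[
\|P[w]\|_{\sigma,N}\leq\e^{\sigma(m+|k|)}\,\e^{(\rho-\sigma)|k|}\,r^{|\nu|}\leq\e^{m\rho}\,\e^{\rho|k|}r^{|\nu|}.\qedhere
\]
\end{proof}

If $M_i$ denotes the $i$th column of $M$, the $(i,j)$ entry of $V^\top JV$ is
\[
M_i\cdot\partial_jv-M_j\cdot\partial_iv=\partial_j(M_i\cdot v)-\partial_i(M_j\cdot v).
\]
Therefore, for every $w$,
\begin{equation}\label{exact}
\Ee(V^\top JV)=0 .
\end{equation}

\subsection{The formal solution}

\begin{lemma}\label{lem formal}
There is a series $w=(u,v)=O(z^m)$ such that
\begin{equation}\label{formal}
\dw u=Qv+f[w],\qquad \dw v=g[w],\qquad \Ee u=0 .
\end{equation}
Each $w_{n,k}$ is a polynomial in finitely many coefficients of $F$, and each $w_n$ is real if $F$ is real.
\end{lemma}

\begin{proof}
Put $w_0=0$. Once $w_{<n}$ is known, so are the coefficients $f[w]_n$ and $g[w]_n$. We then define $v_n$ and $u_n$ by
\begin{align*}
\dw v_n&=g[w]_n-\Ee g[w]_n, & \Ee v_n&=-Q^{-1}\Ee f[w]_n,\\
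\dw u_n&=Qv_n+f[w]_n, & \Ee u_n&=0 .
\end{align*}
Both differential equations have right-hand sides of zero average and degree at most $n$. The resulting series has all the stated properties, except that $\dw v=g[w]-\mu$ with $\mu=\Ee g[w]$.

In case (V), clearly $\mu=0$. In case (H), \eqref{chain} and $V\omega=(\omega+\dw u,\dw v)$ give
\[
\nabla_x\big(\omega\cdot v+\tfrac12\,v\cdot Qv+G[w]\big)
=V^\top\begin{pmatrix}-\dw v-\mu\\ \omega+\dw u\end{pmatrix}
=-V^\top JV\omega-M^\top\mu .
\]
Averaging, and using \eqref{exact} and $\Ee M=I$, we find $\mu=0$.
\end{proof}

\subsection{The variational equation}

From now on $w$ is the series of Lemma \ref{lem formal}. The linearization of \eqref{formal} at $w$ is the operator $\dw-A$, where
\[
A=\begin{pmatrix}0&Q\\0&0\end{pmatrix}+(DF)[w].
\]
Define the $d\times2d$ matrix
\[
R=\begin{cases}(0,\ I)&\text{in case (V)},\\[2pt] V^\top J=(-(Dv)^\top,\ M^\top)&\text{in case (H)}.\end{cases}
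\]
Let $B$ be its right block, so that $B=I$ or $B=M^\top$, and put
\[
S=M^{-1}\big(Q+(D_yf)[w]\big)B^{-1}.
\]

\begin{lemma}\label{lem triangular}
We have $RV=0$. Given a series $\xi=(\xi_1,\xi_2)$, put $\eta=(\eta_1,\eta_2)=\dw\xi-A\xi$, $\alpha=M^{-1}\xi_1$ and $\beta=R\xi$. Then
\begin{equation}\label{frame}
\xi=V\alpha+\begin{pmatrix}0\\B^{-1}\beta\end{pmatrix}
\end{equation}
and
\begin{equation}\label{triangular}
\dw\beta=R\eta,\qquad \dw\alpha=S\beta+M^{-1}\eta_1 .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{identities}
\dw V=AV,\qquad \dw R=-RA .
\end{equation}
The first identity is the derivative of \eqref{formal}, by \eqref{chain}. In case (V) both sides of the second vanish. In case (H), $A$ is the product of $J$ and a symmetric matrix, so $A^\top J=-JA$ and $\dw R=V^\top A^\top J=-RA$. This proves the claim.

It follows that $\dw(RV)=0$. Moreover $\Ee(RV)=0$, because $RV=Dv$ in case (V) and by \eqref{exact} in case (H). Hence $RV=0$.

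By the definition of $\alpha$ we have $\xi-V\alpha=(0,\chi)$ for some $\chi$. Applying $R$ gives $\beta=B\chi$, which is \eqref{frame}. Next, $\dw\beta=R\,\dw\xi-RA\xi=R\eta$. Finally, apply $\dw-A$ to \eqref{frame}. Since $(\dw-A)(V\alpha)=V\dw\alpha$, the first $d$ components read
\[
\eta_1=M\dw\alpha-\big(Q+(D_yf)[w]\big)B^{-1}\beta .\qedhere
\]
\end{proof}

\section{Order doubling}\label{sec conv}

\subsection{The estimate for one block}

Put
\[
\varepsilon=\e^{m\rho}\,|F|'_{\rho,r}.
\]

\begin{proposition}\label{prop block}
There are $0<\delta_0\leq\frac12$ and $C\geq1$, depending only on $d$ and $Q$, with the following property. Let $N\in\Nn$, $0\leq\sigma<\rho$ and $\delta\leq\min\{\delta_0,\rho-\sigma,r\}$. If $\varepsilon\leq\delta$ and $\|w\|'_{\sigma,N}\leq\delta$, then
\[
\|w_{\geq N}\|_{\sigma,2N}\leq C\,\Omega(2N)^2\,\varepsilon .
\]
\end{proposition}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{\sigma,2N}$ and $\Omega=\Omega(2N)$. The symbol $\ll$ denotes an inequality up to a factor that depends only on $d$ and $Q$. We apply Lemma \ref{lem triangular} to $\xi=w_{\geq N}$. Note that $\xi$, $\eta$, $\alpha$ and $\beta$ are all $O(z^N)$.

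Inserting \eqref{taylor} into \eqref{formal} and keeping the terms of order at least $N$, we get
\[
\eta=\dw\xi-A\xi=\big(F[w_{<N}]\big)_{\geq N}+O(z^{2N}).
\]
Since $\|w_{<N}\|=\|w\|_{\sigma,N}\leq\delta$, the bound \eqref{majorant} gives $\|\eta\|\leq\varepsilon$.

By \eqref{lowhigh}, the matrices in \eqref{frame} and \eqref{triangular} need only be estimated in $\|\cdot\|_{\sigma,N}$. In that seminorm $Dw$ and $(DF)[w]$ are at most $\delta\leq\frac12$, by the hypotheses and \eqref{majorant}. The Neumann series shows that $M^{-1}-I$ and $B^{-1}-I$ are at most $2\delta$. Thus $V$, $R$, $M^{-1}$, $B^{-1}$ and $S$ have seminorms $\ll1$, and $\|S-Q\|_{\sigma,N}\ll\delta$.

The averages of $\beta$ and $\alpha$ satisfy
\[
Q\,\Ee\beta=-\Ee\big((S-Q)\beta+M^{-1}\eta_1\big),\qquad \Ee\alpha=-\Ee(Du\,\alpha).
\]
The first relation is the average of the second equation in \eqref{triangular}, and the other restates $\Ee(M\alpha)=\Ee\xi_1=0$. Combining them with \eqref{divisors} and \eqref{triangular}, we obtain
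\[
\|\beta\|\ll\Omega\,\varepsilon+\delta\|\beta\|,
\qquad
\|\alpha\|\ll\Omega\,(\|\beta\|+\varepsilon)+\delta\|\alpha\| .
\]
All these seminorms are finite, so for small $\delta_0$ the last term of each inequality can be absorbed on the left. Hence $\|\beta\|\ll\Omega\varepsilon$ and $\|\alpha\|\ll\Omega^2\varepsilon$, and \eqref{frame} gives $\|\xi\|\ll\Omega^2\varepsilon$.
\end{proof}

\subsection{Convergence of the series}\label{sub conv}

\begin{theorem}\label{thm conv}
Let $0<\rho'<\rho$. There are $m\in\Nn$ and $c>0$ such that, for $F$ in case {\rm(V)} or {\rm(H)} with $|F|'_{\rho,r}<c$, the sum
\[
\bar w=(\bar u,\bar v)=\sum_{n\geq m}w_n
\]
converges in $\A_{\rho'}$, uniformly in $F$. It solves \eqref{invariance} and satisfies $|\bar w|'_{\rho'}\leq\frac12\min\{1,r\}$. In case {\rm(H)}, the map $K=(\id+\bar u,\bar v)$ satisfies $(DK)^\top J\,DK=0$.
\end{theorem}

\begin{proof}
Put
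\[
\lambda_N=\frac2N\log\big(2N\,\Omega(2N)\big).
\]
By \eqref{brjuno} we can choose a power of two $m$ with $\lambda_m+\lambda_{2m}+\lambda_{4m}+\dots\leq(\rho-\rho')/2$. For $N=m,2m,4m,\dots$ define $\sigma_N$ by
\[
\sigma_m=\frac{\rho+\rho'}2,\qquad\sigma_{2N}=\sigma_N-\lambda_N ,
\]
so that $\rho'\leq\sigma_N\leq\sigma_m$. Let $\delta=\min\{\delta_0,(\rho-\rho')/2,r/2\}$ and $c=\e^{-m\rho}\delta/C$. Then $\varepsilon\leq C\varepsilon\leq\delta$. We show by induction that
\begin{equation}\label{induction}
\|w\|'_{\sigma_N,N}\leq C\varepsilon\Big(1-\frac1N\Big),\qquad N=m,2m,4m,\dots
\end{equation}
For $N=m$ the left-hand side is zero. If \eqref{induction} holds for $N$, then Proposition \ref{prop block} with $\sigma=\sigma_N$, followed by \eqref{shrink}, gives
\begin{equation}\label{block}
\|w_{\geq N}\|'_{\sigma_{2N},2N}\leq2N\e^{-\lambda_NN}\,C\,\Omega(2N)^2\varepsilon=\frac{C\varepsilon}{2N}.
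\end{equation}
Adding \eqref{block} to \eqref{induction}, and using $\sigma_{2N}\leq\sigma_N$, proves \eqref{induction} for $2N$.

Thus $\|w\|'_{\rho',\infty}\leq\delta$. Since $w_n$ contains only modes with $|k|\leq n$, \eqref{block} implies
\[
\sum_{N\leq n<2N}|w_n|'_{\rho'}\leq\frac{\delta}{2N}.
\]
This gives the uniform convergence and the bound $|\bar w|'_{\rho'}\leq\delta\leq\frac12\min\{1,r\}$.

For the same reason, setting $z=1$ is a continuous homomorphism from the Banach algebra $\{a\in\GG:\|a\|_{\rho',\infty}<\infty\}$ to $\A_{\rho'}$. It takes $w$ to $\bar w$ and $Dw$ to $D\bar w$. By the proof of \eqref{majorant}, the sum \eqref{subst} defining $F[w]$ converges absolutely in this algebra, so its image is $F(x+\bar u,\bar v)$. Hence \eqref{formal} becomes \eqref{invariance}. In case (H), the identity $RV=0$ becomes $(DK)^\top J\,DK=0$.
\end{proof}

\section{Vector fields and Hamiltonian flows}\label{sec appl}

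Two observations about Theorem \ref{thm conv} serve in both applications.

First, suppose that $F$ depends analytically on a parameter in an open subset of a complex Banach space, with $|F|'_{\rho,r}<c$ throughout. Each $w_n$ is then analytic in the parameter, by Lemma \ref{lem formal}. So is $\bar w\in\A_{\rho'}$, since a uniform limit of complex analytic maps is analytic.

Second, if $F$ is real then so is $\bar w$. Since $|D\bar u|\leq\frac12$ on $\Rr^d$, the maps $\id+t\bar u$, $0\leq t\leq1$, are local diffeomorphisms of $\Tt^d$ of degree one. They are therefore analytic diffeomorphisms, and form an isotopy from the identity to $\id+\bar u$.

In both proofs below we fix $\rho''\in(\rho',\rho)$.

\subsection{Linearization on the torus}

\begin{proof}[Proof of Theorem \ref{thm vf}]
For $X\in\A_\rho$ and complex $s$ with $|s|<\frac12$, take
\[
Q=I,\qquad f=\frac{X-\omega}{1+s},\qquad g=0 .
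\]
Then $F=(f,g)$ is analytic in $(X,s)$, and $|F|'_{\rho'',1}$ is at most a constant times $|X-\omega|_\rho$. When the latter is small, case (V) of Theorem \ref{thm conv} applies, with $(\rho'',1)$ in place of $(\rho,r)$. As $\dw\bar v=0$, the function $\bar v$ is a constant. Put
\[
h_s=\id+\bar u,\qquad p^s=s\omega+(1+s)\bar v .
\]
The first equation in \eqref{invariance} gives
\[
(1+s)\,Dh_s\,\omega=(1+s)(\omega+\bar v)+X\circ h_s-\omega=(X+p^s)\circ h_s .
\]
The remaining assertions follow from the two observations.
\end{proof}

\subsection{The Lagrangian invariant torus}

\begin{proof}[Proof of Theorem \ref{thm ham}]
Take $F=J\nabla(H-H^0)$, so that \eqref{system} is the Hamiltonian system of $H$. Then $F$ is linear in $H-H^0$, and termwise differentiation shows that $|F|'_{\rho'',r/2}$ is at most a constant times $|H-H^0|_{\rho,r}$. When the latter is small, case (H) of Theorem \ref{thm conv} applies, with $(\rho'',r/2)$ in place of $(\rho,r)$.

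By the first observation, $K=(\id+\bar u,\bar v)$ depends analytically on $H$. For real $H$ it is an embedding into $\Tt^d\times\{|y|<r\}$, because its first component is a diffeomorphism and $|\bar v|<r$. It is Lagrangian because $(DK)^\top J\,DK=0$. Finally, \eqref{invariance} says that $t\mapsto K(x+t\omega)$ is an orbit of $J\nabla H$ for every $x\in\Tt^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
T.~Alazard and C.~Shao, KAM via standard fixed point theorems, arXiv:2312.13971.

\bibitem{Arnold}
V.~I. Arnold, Small denominators I. Mappings of the circle onto itself, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 25} (1961), 21--86.

\bibitem{Brjuno}
A.~D. Brjuno, Analytical form of differential equations, {\em Trans. Moscow Math. Soc.} {\bf 25} (1971), 131--288.

\bibitem{BL}
A.~P. Bustamante and R.~de la Llave, Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems, arXiv:2010.06006.

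\bibitem{CCL}
R.~C. Calleja, A.~Celletti and R.~de la Llave, Domains of analyticity of Lindstedt expansions of KAM tori in dissipative perturbations of Hamiltonian systems, arXiv:1506.00057.

\bibitem{CLGMM}
N.~Chevallier, J.~Lopes Dias, J.~P. Gaiv\~ao, A.~Marnat and N.~Moshchevitin, Brjuno condition through best approximations and the linearization problem, arXiv:2607.25610.

\bibitem{Eliasson}
L.~H. Eliasson, Absolutely convergent series expansions for quasi periodic motions, {\em Math. Phys. Electron. J.} {\bf 2} (1996), Paper 4.

\bibitem{Fejoz}
J.~F\'ejoz, A proof of the invariant torus theorem of Kolmogorov, arXiv:1102.0923.

\bibitem{GL}
A.~Giorgilli and U.~Locatelli, Kolmogorov theorem and classical perturbation theory, {\em Z. Angew. Math. Phys.} {\bf 48} (1997), 220--261.

\bibitem{KLM}
K.~Khanin, J.~Lopes Dias and J.~Marklof, Multidimensional continued fractions, dynamical renormalization and KAM theory, {\em Comm. Math. Phys.} {\bf 270} (2007), 197--231. Theorem numbers refer to the arXiv version of September 2005.

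\bibitem{Kolmogorov}
A.~N. Kolmogorov, On conservation of conditionally periodic motions for a small change in Hamilton's function, {\em Dokl. Akad. Nauk SSSR} {\bf 98} (1954), 527--530.

\bibitem{LGJV}
R.~de la Llave, A.~Gonz\'alez, \`A.~Jorba and J.~Villanueva, KAM theory without action-angle variables, {\em Nonlinearity} {\bf 18} (2005), 855--895.

\bibitem{Moser}
J.~Moser, Convergent series expansions for quasi-periodic motions, {\em Math. Ann.} {\bf 169} (1967), 136--176.

\bibitem{Poincare}
H.~Poincar\'e, {\em Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol.~II, Gauthier-Villars, Paris, 1893.

\bibitem{Poschel}
J.~P\"oschel, KAM \`a la R, {\em Regul. Chaotic Dyn.} {\bf 16} (2011), 17--23.

\bibitem{SZ}
D.~Salamon and E.~Zehnder, KAM theory in configuration space, {\em Comment. Math. Helv.} {\bf 64} (1989), 84--132.

\end{thebibliography}

\end{document}
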